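\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pathq}{\forall^{=1}_{\pi}}
\newcommand{\MSOp}{\ensuremath{\mathrm{MSO}{+}\pathq}}
\newcommand{\Lq}{L^{\forall}_{\mathrm{Qual}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{A Short Proof that Monadic Second-Order Logic\\
with Path-Measure Quantifier is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monadic second-order logic on the infinite binary tree becomes undecidable
when it is given a quantifier ``for almost every path''. We give a short proof
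of this known theorem, and of the undecidability of emptiness for qualitative
universal parity tree automata. The proof starts from Post's correspondence
problem and needs only the Borel--Cantelli lemmas and Fubini's theorem. It uses
no result about probabilistic automata, on words or on trees.
\end{abstract}

\section{Introduction}

Rabin showed that the monadic second-order (MSO) theory of the infinite binary
tree is decidable~\cite{Rabin69}. Michalewski and Mio~\cite{MM16,MSM18} asked
whether this survives the addition of the \emph{path-measure quantifier}
$\pathq$, which asserts that a formula holds of a randomly drawn path with
probability one. It does when set quantification is suitably
restricted~\cite{Boj16,BGK17}. For the full logic \MSOp{} it does not, as was
shown independently by Berthon et al.~\cite{Berthon19} and by Boja\'nczyk,
Kelmendi and Skrzypczak~\cite{BKS19}. The first proof, later shortened and
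strengthened in~\cite{Berthon21}, builds on the undecidability of the value~1
problem for probabilistic word automata and on the theory of probabilistic tree
automata. The second encodes counter machines, using techniques developed for
the logic MSO+U.

This note gives a proof that needs none of these tools. We reduce Post's
correspondence problem to emptiness of qualitative universal parity tree
automata (Theorem~\ref{thm:automata}), a problem that the logic can state
(Theorem~\ref{thm:logic}). There are two ideas. First, if two finite tests are
repeated on a suitable schedule, then the more likely one almost surely succeeds
infinitely often and the less likely one only finitely often. A parity condition
can therefore compare their probabilities. Second, adding a random bit sequence
to a branch, modulo~2, produces coin tosses that are independent of the labels
on that branch. A universal automaton can perform this addition, so on average
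a tree does no better than a single word.

\section{Preliminaries}

The \emph{infinite binary tree} is $\{0,1\}^*$; its elements are \emph{nodes},
and the elements of $\{0,1\}^\omega$ are its \emph{branches}. A
\emph{$\Delta$-tree} is a map $t:\{0,1\}^*\to\Delta$. For a branch
$x=x_0x_1\cdots$ we write $t(x)=t(\epsilon)\,t(x_0)\,t(x_0x_1)\cdots$ for the
word read along $x$. We denote by $\mu$ the fair coin-tossing measure on
$\{0,1\}^\omega$, and by $\oplus$ addition modulo~2, applied to sequences
position by position.

Besides Fubini's theorem, we use two classical facts.
\begin{itemize}
\item \emph{Borel--Cantelli.} If $E_1,E_2,\ldots$ are independent events, then
  infinitely many of them occur with probability $1$ if $\sum_k\Pr(E_k)=\infty$,
  and with probability $0$ otherwise.
\item \emph{Post's correspondence problem}~\cite{Post46}. Given a finite alphabet
  $\Sigma$ and morphisms $g,h:\Sigma^*\to\{0,1\}^*$, it is undecidable whether
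  there is a nonempty word $w$ with $g(w)=h(w)$. Such a word is a
  \emph{solution}.
\end{itemize}

\subsection{Word automata}

An \emph{automaton on finite words} is a finite directed graph whose edges are
labelled by letters, with sets of initial and final vertices. Parallel edges are
allowed. A path is \emph{accepting} if it leads from an initial vertex to a final
one. The automaton \emph{counts} the function that sends a word $w$ to the number
of accepting paths labelled $w$.

On infinite words we only use \emph{deterministic parity automata}
$\cD=(Q,\Delta\times\Gamma,\delta,q_\iota,c)$ over a product of two finite
alphabets. Here $Q$ is a finite set of states, $q_\iota$ is the initial state,
$\delta:Q\times\Delta\times\Gamma\to Q$ is total, and $c:Q\to\mathbb N$ assigns
\emph{priorities}. A sequence of states is \emph{accepting} if the least priority
occurring infinitely often is even. The pairs
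$(\alpha,y)\in\Delta^\omega\times\Gamma^\omega$ on which the run of $\cD$ is
accepting form a Borel set $L(\cD)$. The \emph{value} of $\alpha\in\Delta^\omega$
is
\[
  \val(\alpha)=\Pr\nolimits_y\bigl[(\alpha,y)\in L(\cD)\bigr],
\]
where the \emph{digits} $y_0,y_1,\ldots$ are independent and uniform in $\Gamma$.

\subsection{Tree automata}

A \emph{parity tree automaton} $\cA=(Q,\Delta,T,q_\iota,c)$ has $Q$, $q_\iota$
and $c$ as above, and a set of transitions
$T\subseteq Q\times\Delta\times Q\times Q$. A \emph{run} on a $\Delta$-tree $t$
is a $Q$-tree $\rho$ such that $\rho(\epsilon)=q_\iota$ and
$(\rho(u),t(u),\rho(u0),\rho(u1))\in T$ at every node $u$. Its \emph{value} is
\[
  \val(\rho)=\mu\{x\mid \rho(x)\text{ is accepting}\}.
\]
The \emph{qualitative universal language} $\Lq(\cA)$ consists of the trees on
which every run has value~$1$.

\section{$\Lq$-emptiness is undecidable for parity tree automata}

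Fix an instance $(\Sigma,g,h)$ of Post's problem. We pass from this instance to
finite words, then to infinite words, and then to trees, with one lemma for each
step.

Each step has antecedents. Lemma~\ref{lem:count} is
classical~\cite{NH69,Eilenberg74} (see~\cite{Rote24} for the history), and we
include its proof. In Lemma~\ref{lem:words}, the contest between two rare events
goes back to Freivalds~\cite{Freivalds81} and to Condon and Lipton~\cite{CL89}.
The choice of repetitions making one series diverge and another converge comes
from Baier, Gr\"o\ss er and Bertrand~\cite{BGB12} and from Gimbert and
Oualhadj~\cite{GO10}. The automaton of Lemma~\ref{lem:trees}, and part~(a) of that
lemma, are taken from~\cite{Berthon19}, whose reduction follows the line
of~\cite{FPS13}.

Our contribution consists of two shortcuts. Lemma~\ref{lem:words} tests the two
series directly with the acceptance condition, using fair coins from the outset.
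This removes the value~1 problem, the conversions between acceptance conditions
and the normalisation of transition probabilities.
Lemma~\ref{lem:trees}(b) is proved by averaging over runs that make the same
choice at all nodes of a level. This replaces the probabilistic tree automata
of~\cite{CHS14} and their Markov chains, on which both~\cite{Berthon19}
and~\cite{Berthon21} rely.

\subsection{Counting paths}

\begin{lemma}\label{lem:count}
One can construct automata $\cR$ and $\cS$ on finite words over $\Sigma$,
counting functions $r$ and $s$, such that $r(w)>s(w)$ if and only if $w$ is a
solution.
\end{lemma}

\begin{proof}
Let $G(w)$ and $H(w)$ be the integers with binary notations $1g(w)$ and $1h(w)$.
Thus $G(w)=H(w)$ if and only if $g(w)=h(w)$. For $a\in\Sigma$ we have
\[
  G(\epsilon)=1,\qquad G(wa)=2^{|g(a)|}\,G(w)+d_a,
\]
where $d_a$ is the number written $g(a)$ in binary ($0$ if $g(a)$ is empty).
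Take two vertices, both initial and only the second final. For each letter $a$,
draw one $a$-loop on the first, $d_a$ $a$-edges from the first to the second, and
$2^{|g(a)|}$ $a$-loops on the second. The function counted satisfies the same
recurrence, so it is $G$. Likewise $H$ is counted by an automaton. So is the
function $I$ that is $0$ on $\epsilon$ and $1$ elsewhere: take a deterministic
automaton for $\Sigma^+$.

The disjoint union of two automata counts the sum of their functions, and the
synchronous product counts the pointwise product. We can therefore count
\[
  r=2GH+I\qquad\text{and}\qquad s=G^2+H^2 .
\]
The integer $r-s=I-(G-H)^2$ is positive exactly when $I=1$ and $G=H$.
\end{proof}

\subsection{From finite to infinite words}

\begin{lemma}\label{lem:words}
One can construct a deterministic parity automaton $\cD$ over an alphabet
$\Delta\times\{0,1\}$, with priorities in $\{1,2,3\}$, such that:
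\begin{enumerate}
\item[(a)] if there is a solution, then some word has value $1$;
\item[(b)] if there is no solution, then every word has value $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta=\Sigma\cup\{\#,\$\}$, with two new \emph{separators}. We first work
with digits in $\Gamma=\{0,1\}^m$, where $m\ge1$ is large enough to give all
vertices and edges of $\cR$ and $\cS$ distinct names in $\Gamma$.

Consider a pair $(\alpha,y)\in\Delta^\omega\times\Gamma^\omega$. A \emph{block}
is a finite factor obtained by cutting $\alpha$ after every $\$$. Cutting a block
after every separator divides it into \emph{pieces} $w\sigma$, with
$w\in\Sigma^*$ and $\sigma\in\{\#,\$\}$. The piece $w\sigma$ \emph{passes} $\cR$
if the $|w|+1$ digits of $y$ at its positions name, in order, the edges and then
the last vertex of an accepting path of $\cR$ labelled $w$. Passing $\cS$ is
defined in the same way. These two events have probabilities
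\[
  p_{\cR}(w)=\frac{r(w)}{|\Gamma|^{|w|+1}}
  \qquad\text{and}\qquad
  p_{\cS}(w)=\frac{s(w)}{|\Gamma|^{|w|+1}} .
\]
A block passes $\cR$ (or $\cS$) if all its pieces do. Distinct pieces use
disjoint sets of digits. Hence the probability that a block passes a given test
is the product of the probabilities for its pieces, and distinct blocks are
independent. The automaton $\cD$ accepts when
\begin{equation}\label{eq:cond}
  \text{infinitely many blocks pass $\cR$, and only finitely many pass $\cS$.}
  \tag{$*$}
\end{equation}
It runs each test by remembering the endpoint of the path named so far in the
current piece, and whether the current block has already failed. At the end of a
block it enters a state of priority $1$ if the block passed $\cS$, and of
priority $2$ if it passed $\cR$ but not $\cS$. In all other cases the priority
is~$3$.

(a) Let $w$ be a solution. Put $p=p_{\cR}(w)\in(0,1]$ and $\theta=s(w)/r(w)<1$.
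The block $b_n=(w\#)^{n-1}w\$$ passes $\cR$ with probability $p^n$ and passes
$\cS$ with probability $\theta^np^n$. Let $N_n=\lceil p^{-n}\rceil$, so that
$1\le N_np^n\le2$, and take
\[
  \alpha=b_1^{N_1}\,b_2^{N_2}\,b_3^{N_3}\cdots .
\]
Then $\sum_nN_np^n=\infty$, whereas
$\sum_nN_n\theta^np^n\le2\sum_n\theta^n<\infty$. By Borel--Cantelli,
\eqref{eq:cond} holds almost surely.

(b) Now $p_{\cR}(w)\le p_{\cS}(w)$ for every $w$, so every block is at least as
likely to pass $\cS$ as to pass $\cR$. Fix $\alpha$, and sum over its blocks the
probabilities of passing $\cR$. If the sum is finite, then almost surely only
finitely many blocks pass $\cR$. If it is infinite, then so is the sum for $\cS$,
and almost surely infinitely many blocks pass $\cS$. In both cases
\eqref{eq:cond} has probability~$0$.

Finally, to read bits instead of digits, spread each step of $\cD$ over $m$
steps. The new automaton collects $m$ bits into one digit, uses only the first of
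the $m$ letters it reads, and gives priority $3$ to the intermediate states. The
new value of $\alpha$ is the old value of $\alpha_0\alpha_m\alpha_{2m}\cdots$, so
(a) and (b) still hold.
\end{proof}

\subsection{From words to trees}

Given a deterministic parity automaton
$\cD=(Q,\Delta\times\{0,1\},\delta,q_\iota,c)$, let $\cA$ be the tree automaton
with the same states, initial state and priorities, and with the transitions
\[
  \bigl(q,\ a,\ \delta(q,a,b),\ \delta(q,a,1\oplus b)\bigr)
  \qquad(q\in Q,\ a\in\Delta,\ b\in\{0,1\}).
\]

\begin{lemma}\label{lem:trees}
The automata $\cD$ and $\cA$ are related as follows.
\begin{enumerate}
\item[(a)] For every word $\alpha$, there is a tree on which all runs of $\cA$
  have value $\val(\alpha)$.
\item[(b)] For every tree $t$, there are a run $\rho$ of $\cA$ on $t$ and a word
  $\alpha$ with $\val(\rho)\le\val(\alpha)$.
\end{enumerate}
\end{lemma}

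\begin{proof}
The runs on a tree $t$ are obtained by choosing a bit $b=f(u)$ at every node $u$.
The run $\rho_f$ given by $f$ satisfies
$\rho_f(ui)=\delta(\rho_f(u),t(u),i\oplus f(u))$ for $i\in\{0,1\}$. Along a
branch $x$ it is therefore the run of $\cD$ on $(t(x),x^f)$, where
$x^f_n=x_n\oplus f(x_0\cdots x_{n-1})$. Hence
\[
  \val(\rho_f)=\mu\{x\mid (t(x),x^f)\in L(\cD)\}.
\]

(a) Take $t(u)=\alpha_{|u|}$, so that $t(x)=\alpha$ for all $x$. For every $f$,
the map $x\mapsto x^f$ permutes the prefixes of each length, and so preserves
$\mu$. Thus $\val(\rho_f)=\val(\alpha)$.

(b) For $z\in\{0,1\}^\omega$, let $\rho_z$ be the run given by $f(u)=z_{|u|}$;
then $x^f=x\oplus z$. For fixed $x$, the map $z\mapsto x\oplus z$ preserves
$\mu$. Fubini's theorem, applied to the Borel set
$\{(x,z)\mid(t(x),x\oplus z)\in L(\cD)\}$, therefore gives
\[
  \int\val(\rho_z)\,d\mu(z)=\int\val(t(x))\,d\mu(x).
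\]
Choose $z$ with $\val(\rho_z)$ at most this common average, and $x$ with
$\val(t(x))$ at least this average. Then $\rho=\rho_z$ and $\alpha=t(x)$ are as
required.
\end{proof}

\begin{theorem}\label{thm:automata}
No algorithm decides, given a parity tree automaton $\cA$, whether $\Lq(\cA)$ is
empty. This holds already for automata with priorities in $\{1,2,3\}$.
\end{theorem}

\begin{proof}
Build $\cA$ from the automaton $\cD$ of Lemma~\ref{lem:words}. If the instance
of Post's problem has a solution, then by part~(a) of Lemmas~\ref{lem:words}
and~\ref{lem:trees} there is a tree on which all runs have value~$1$. If it has
none, then by part~(b) of the same lemmas every tree has a run of value~$0$.
\end{proof}

The next remark is not needed for the logic. It shows that the same argument
yields the co-B\"uchi strengthening of Theorem~\ref{thm:automata} proved
in~\cite{Berthon21}.

\begin{remark}
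Priorities $\{1,2\}$ suffice. In Lemma~\ref{lem:words}, add a separator $\dagger$
that acts like $\$$ and also ends a \emph{round}. Call a completed round
\emph{bad} if none of its blocks passes $\cR$, or one of them passes $\cS$. Accept
when (i) only finitely many rounds are bad, and (ii) the first nonzero digit, if
there is one, is followed later by a $\dagger$. Priority $1$ is used at the end of
each bad round and while the $\dagger$ required by~(ii) is awaited. Priority $2$
is used elsewhere, including the intermediate states.

If $\alpha$ contains finitely many $\dagger$, then (ii) fails with positive
probability. Otherwise (ii) holds, and (i) implies~\eqref{eq:cond}. So if there
is no solution, every word has value less than~$1$. If there is a solution, let
the $n$th round be $b_n^{\,nN_n}$, with its last $\$$ replaced by $\dagger$. This
round is bad with probability at most
$(1-p^n)^{nN_n}+nN_n\theta^np^n\le e^{-n}+2n\theta^n$. These bounds are summable,
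so the word has value~$1$. Lemma~\ref{lem:trees} now applies as before.
\end{remark}

\section{\MSOp{} on trees}

Formulas of \MSOp{} are built from the atoms $\mathrm{succ}_0(u,v)$,
$\mathrm{succ}_1(u,v)$ and $u\in X$ by Boolean connectives, quantifiers over
nodes, quantifiers over sets of nodes, and the quantifier $\pathq$. In the
infinite binary tree, $\mathrm{succ}_i(u,v)$ means $v=ui$. A \emph{path} is the
set of finite prefixes of a branch. The formula $\pathq Z.\,\varphi(Z)$ holds
when the branches whose paths satisfy $\varphi$ form a set of $\mu$-measure~$1$.
The prefix order $\le$ is definable: $u\le v$ if and only if $v$ belongs to every
set that contains $u$ and is closed under both successors.

It remains to express the problem of Theorem~\ref{thm:automata}, which we do by
the standard encoding of runs, as in~\cite{MSM18,Berthon19}.

\begin{theorem}\label{thm:logic}
No algorithm decides whether a given sentence of \MSOp{} is true in the infinite
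binary tree.
\end{theorem}

\begin{proof}
Let $\cA=(Q,\Delta,T,q_\iota,c)$ have priorities in $\{1,2,3\}$. Represent a
$\Delta$-tree by sets $\vec X=(X_a)_{a\in\Delta}$ and a $Q$-tree by sets
$\vec Y=(Y_q)_{q\in Q}$. Each of the following is an MSO formula computable
from~$\cA$.
\begin{itemize}
\item $\mathrm{Tree}(\vec X)$: every node belongs to exactly one $X_a$.
\item $\mathrm{Run}(\vec X,\vec Y)$: every node belongs to exactly one $Y_q$, the
  root belongs to $Y_{q_\iota}$, and for every node $u$ there is
  $(q,a,q_0,q_1)\in T$ with $u\in Y_q\cap X_a$, $u0\in Y_{q_0}$ and
  $u1\in Y_{q_1}$.
\item $\mathrm{Inf}_i(\vec Y,Z)$: for every $u\in Z$ there is $v\in Z$ with
  $u\le v$ and $v\in\bigcup_{c(q)=i}Y_q$.
\end{itemize}
When $Z$ is a path, $\mathrm{Inf}_i$ says that priority $i$ occurs infinitely
often on it. So $\Lq(\cA)\neq\varnothing$ if and only if the sentence
\[
  \exists\vec X.\Bigl(\mathrm{Tree}(\vec X)\wedge
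  \forall\vec Y.\Bigl(\mathrm{Run}(\vec X,\vec Y)\to
  \pathq Z.\bigl(\mathrm{Inf}_2(\vec Y,Z)\wedge
  \neg\mathrm{Inf}_1(\vec Y,Z)\bigr)\Bigr)\Bigr)
\]
is true. By Theorem~\ref{thm:automata}, this cannot be decided.
\end{proof}

\end{document}
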